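# Long adjoint refinements from one nilpotent operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. B. Wilson showed that at least $p^{2n^3/729+\Omega(n^2)}$ groups of order $p^n$ have an exponent-$p$ central series of length 2 whose lex-least adjoint refinement has length at least 6. We give a short proof that computes no adjoint ring. It replaces 6 by any prescribed length, and $2/729$ by the optimal constant $2/27$. We also shorten the proof of Wilson's theorem on generating filters, on which the construction of these refinements rests.

## 1. Known results and what is new

Wilson [W1] introduced adjoint refinements as a source of long characteristic series in nilpotent groups. The definitions are recalled in §2. His main result on their abundance is the following [W1, §4.2].

> For each prime $p$ and $n\gg0$, there are at least $p^{2n^3/729+\Omega(n^2)}$ pairwise nonisomorphic groups of order $p^n$ that have $\eta$ series of length 2 and a lex-least adjoint refinement of length at least 6.

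This is a logarithmic proportion $1/27$ of the groups of order $p^n$, and Wilson remarks that the true value could be larger. The result is quoted without a new proof in [W2], and I know of no other proof or better bound. We prove the following.

**Theorem A.** *Let $p$ be any prime, $\ell\ge1$ and $n\ge3\ell+2$. There are at least*
$$p^{\frac{2}{27}(n-3\ell-2)^3-n^2}$$
*pairwise nonisomorphic groups of order $p^n$ that have $\eta$ series of length 2 and a lex-least adjoint refinement of length at least $\ell$.*

For $\ell=6$ and any constant $C$, the exponent exceeds $2n^3/729+Cn^2$ once $n$ is large. So Theorem A contains Wilson's theorem.

The constant $2/27$ is optimal, since Sims [S] proved that there are at most $p^{2n^3/27+O(n^{8/3})}$ groups of order $p^n$. The logarithmic proportion therefore tends to 1, even if $\ell$ grows with $n$, provided $\ell=o(n)$. Like Wilson, we make no claim about the ordinary proportion.

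**Comparison of the proofs.** Wilson uses the Heisenberg groups $H(R)$ over a varying local ring $R$. His proof has five steps:

1. Construct and count commutative local rings.
2. Determine the adjoint ring of $H(R)$, which is $M_2(R)$, and the powers of its radical.
3. Compute the terms of the refinement in both layers of the series.
4. Recover $R$ from $M_2(R)$ using primitive idempotents, in order to tell the groups apart.
5. Adjust by an abelian factor when $3\nmid n$.

We instead use $K\times P$, where one fixed group $K$ supplies the length and an arbitrary group $P$ supplies the count. Steps 2–5 are replaced by showing that one explicit element lies in the radical. Step 1 is replaced by a pigeonhole count of groups.

Heisenberg groups over rings with a nonzero radical come from [W1], and the counting method is Higman's [Hi]. No result of either paper is assumed. Beyond elementary group theory, the proof uses only two textbook facts [L, §4]: a nil right ideal lies in the Jacobson radical, and the Jacobson radical of a finite ring is nilpotent.

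**The generation theorem.** That the refinement is a filter follows from Wilson's generation theorem [W1, §3.2], which is quoted without a new proof in [M1, M2]. We reprove it in full generality as Theorem B in §4. Wilson's double induction, which rearranges commutators over symmetric groups, is replaced by a closure property read off from the three subgroups lemma.

## 2. Definitions

Maps act on the right and $\mathbb N=\{0,1,2,\dots\}$. We write $[x,y]=x^{-1}y^{-1}xy$. Longer commutators are left-normed, and $[N]=N$ for a subgroup $N$.

**Filters.** Let $M$ be a commutative monoid with a preorder $\preceq$ that is compatible with addition and satisfies $0\preceq s$ for all $s$. A *filter* on a group $G$ is a family $(\phi_s)_{s\in M}$ of normal subgroups such that
$$[\phi_s,\phi_t]\le\phi_{s+t},\qquad\qquad s\preceq t\ \Longrightarrow\ \phi_t\le\phi_s .$$
The second condition implies $\phi_{s+t}\le\phi_s\cap\phi_t$. The *length* of $\phi$ is the number of $s\neq0$ for which
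$$L_s=\phi_s/\langle\phi_{s+t}:t\ne0\rangle$$
is nontrivial.

Suppose $S\ni0$ generates $M$, and $(\pi_x)_{x\in S}$ are normal subgroups of $G$. The family *generated* by $\pi$ is
$$\bar\pi_s=\prod_{\substack{k\ge1,\ x_1,\dots,x_k\in S\\ x_1+\dots+x_k=s}}[\pi_{x_1},\dots,\pi_{x_k}].\tag{1}$$

**The lex-least adjoint refinement.** Let $G$ be a nontrivial finite $p$-group. Its $\eta$ series is given by $\eta_0=\eta_1=G$ and $\eta_{i+1}=[G,\eta_i]\eta_i^p$ for $i\ge1$. Put $V=\eta_1/\eta_2$ and $W=\eta_2/\eta_3$. Commutation induces an alternating bilinear map $b:V\times V\to W$. Its *adjoint ring* is
$$A=\{(X,Y)\in\operatorname{End}(V)^2:\ b(uX,v)=b(u,vY)\text{ for all }u,v\in V\},$$
with product $(X,Y)(X',Y')=(XX',Y'Y)$. It acts on $V$ through the first coordinate.

Let $J$ be the Jacobson radical of $A$, with $J^0=A$, and define $H_i\ge\eta_2$ by $H_i/\eta_2=VJ^i$. Order $\mathbb N^2$ lexicographically, so that $(1,0)\prec(1,1)\prec\dots\prec(2,0)$. On $S=\{0,1\}\times\mathbb N$ put
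$$\alpha_{(0,i)}=G,\qquad \alpha_{(1,i)}=H_i .$$
The *lex-least adjoint refinement* of $\eta$ is $\bar\alpha$. The construction involves no choices, so its terms are characteristic subgroups.

## 3. Proof of Theorem A

The first lemma only unwinds the definition.

**Lemma 1.** *If $VJ^{\ell-1}\neq0$, then $\bar\alpha$ has length at least $\ell$.*

*Proof.* Every factor in (1) with $k\ge2$ lies in $[G,G]\le\eta_2$. Hence $\bar\alpha_{(1,i)}=H_i$, and $\bar\alpha_{(j,i)}\le\eta_2$ for $j\ge2$. It follows that $L_{(1,i)}\cong VJ^i/VJ^{i+1}$. Since $J$ is nilpotent, $VJ^i=VJ^{i+1}$ forces $VJ^i=0$. So $L_{(1,i)}\ne0$ for $0\le i<\ell$. ∎

All our groups come from one standard construction. Given a bilinear map $f:U\times U\to Z$ of finite $\mathbb F_p$-spaces, let $E(f)$ be the group on $U\times Z$ with product
$$(u,z)(u',z')=(u+u',\ z+z'+f(u,u')).$$
The subgroup $0\times Z$ is central, and both it and its quotient are elementary abelian. Thus $\eta_2\le0\times Z$ and $\eta_3=1$, for every $p$ including 2. Commutators are given by
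$$[(u,z),(u',z')]=(0,\ f(u,u')-f(u',u)).\tag{2}$$

### The length

Let $R=\mathbb F_p[\varepsilon]/(\varepsilon^\ell)$. Let $K=E(f)$, where $f:R^2\times R^2\to R$ is given by $f((x,y),(x',y'))=xy'$. This is the Heisenberg group over $R$, of order $p^{3\ell}$. By (2), $\eta_2(K)=0\times R$, and the commutation map of $K$ is the determinant $R^2\times R^2\to R$.

**Lemma 2.** *For every finite $p$-group $P$, the lex-least adjoint refinement of the $\eta$ series of $K\times P$ has length at least $\ell$.*

*Proof.* For $G=K\times P$ we have
$$V=R^2\oplus V_P,\qquad W=R\oplus W_P,\qquad b=\det\oplus\, b_P,$$
where $b_P:V_P\times V_P\to W_P$ is the commutation map of $P$. Let $T$ act on both $V$ and $W$, as multiplication by $\varepsilon$ on the first summand and as $0$ on the second. Then:

- **(a)** $b(uT,v)=b(u,vT)=b(u,v)T$, because $\det$ is $R$-bilinear.
- **(b)** If $b(u,V)=0$, then $uT=0$. Indeed, $\det$ is nondegenerate, so $u\in V_P$.
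- **(c)** $WT^\ell=0$ and $VT^{\ell-1}\neq0$.

By (a), $\tau=(T,T)$ lies in $A$. We show that $\tau\in J$.

Let $(X,Y)\in A$. For all $u,v\in V$,
$$b(uTX,v)=b(uT,vY)=b(u,vY)T .$$
Applying this $\ell$ times gives
$$b\big(u(TX)^\ell,v\big)=b(u,vY^\ell)\,T^\ell=0 .$$
So $(TX)^\ell T=0$ by (b). Since $b$ is skew-symmetric, $(Y,X)$ also lies in $A$, and so $(TY)^\ell T=0$ as well. Therefore $\tau\cdot(X,Y)=(TX,YT)$ has $(\ell+1)$-st power zero.

Thus $\tau A$ is a nil right ideal, and $\tau\in J$. Now $VJ^{\ell-1}\supseteq VT^{\ell-1}\ne0$, and Lemma 1 applies. ∎

### The count

Put $m=n-3\ell\ge2$, $e=\lfloor m/3\rfloor$ and $d=m-e$. Consider the $p^{e\binom d2}$ arrays $c=(c_{ij})_{1\le i<j\le d}$ of vectors $c_{ij}=(c_{ij1},\dots,c_{ije})\in\mathbb F_p^e$. For each one define
$$f_c:\mathbb F_p^d\times\mathbb F_p^d\to\mathbb F_p^e,\qquad f_c(u,u')=\sum_{i<j}u_iu'_j\,c_{ij},\qquad G_c=K\times E(f_c).$$
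Each $G_c$ has order $p^n$ and satisfies $\eta_2\ne1=\eta_3$, so its $\eta$ series has length 2. By Lemma 2, its refinement has length at least $\ell$. It remains to count isomorphism types.

Let $x_1,\dots,x_d,z_1,\dots,z_e\in E(f_c)\le G_c$ be the standard basis vectors of $\mathbb F_p^d\times\mathbb F_p^e$. The $z_k$ form a basis of an elementary abelian subgroup, and (2) gives
$$[x_i,x_j]=z_1^{c_{ij1}}\cdots z_e^{c_{ije}}\qquad(i<j).\tag{3}$$

Fix a group $\Gamma$ of order $p^n$. For each $c$ with $G_c\cong\Gamma$, choose an isomorphism and list the images in $\Gamma$ of these $m$ elements. By (3), the list determines $c$. Hence at most $|\Gamma|^m\le p^{n^2}$ arrays give a group isomorphic to $\Gamma$.

So the groups $G_c$ represent at least $p^{e\binom d2-n^2}$ isomorphism types. Finally, $e\ge(m-2)/3$ and $d-1\ge2(m-2)/3$, so
$$e\binom d2\ \ge\ \frac{2}{27}(m-2)^3=\frac{2}{27}(n-3\ell-2)^3 .$$
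This proves Theorem A. ∎

## 4. The generation theorem

**Theorem B** (Wilson). *Let $G$ be any group, and let $M$ be a preordered monoid as in §2 that satisfies:*

$(*)$ *If $s\preceq u_1+\dots+u_k$ with $k\ge1$, then $s=s_1+\dots+s_k$ for some $s_i\preceq u_i$.*

*Let $S\ni0$ be a generating set of $M$ that is closed downwards. Let $(\pi_x)_{x\in S}$ be normal subgroups of $G$ with $\pi_x\le\pi_y$ whenever $y\preceq x$. Then $\bar\pi$ is a filter.*

*Proof.* We use two standard facts about normal subgroups. Commutation distributes over their products, and the three subgroups lemma [R, 5.1.10] gives
$$[N,[B,C]]\le[N,B,C]\,[N,C,B].$$

Say that a normal subgroup $B$ *shifts by* $t$ if $[\bar\pi_s,B]\le\bar\pi_{s+t}$ for every $s\in M$. Each $\pi_x$ shifts by $x$, because appending $x$ to a decomposition of $s$ in (1) gives a decomposition of $s+x$. If $B$ shifts by $t$ and $C$ shifts by $u$, then $[B,C]$ shifts by $t+u$, because
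$$[\bar\pi_s,[B,C]]\le[\bar\pi_s,B,C]\,[\bar\pi_s,C,B]\le\bar\pi_{s+t+u}.$$
So every factor of $\bar\pi_t$ in (1) shifts by $t$, and hence so does $\bar\pi_t$. That is, $[\bar\pi_s,\bar\pi_t]\le\bar\pi_{s+t}$.

Now let $s\preceq t$, and let $t=x_1+\dots+x_k$ with $x_i\in S$. By $(*)$, $s=y_1+\dots+y_k$ with $y_i\preceq x_i$. Each $y_i$ lies in $S$, so
$$[\pi_{x_1},\dots,\pi_{x_k}]\le[\pi_{y_1},\dots,\pi_{y_k}]\le\bar\pi_s .$$
Hence $\bar\pi_t\le\bar\pi_s$. ∎

The shifting argument adapts P. Hall's proof that $[\gamma_i,\gamma_j]\le\gamma_{i+j}$ for the lower central series [Ha]. The same device is used for automorphism groups in [W2]. The last paragraph of the proof is Wilson's. Note that $\bar\pi_0=\pi_0$, so the normalization $\phi_0=G$, adopted for convenience in [W1], holds when $\pi_0=G$.

**Lexicographic orders.** To apply Theorem B to lex-least refinements one needs $(*)$ for $\mathbb N^r$ with the lexicographic order. This is also in [W1], and we include a short check.

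Let $s\preceq u=u_1+\dots+u_k$. The case $s=u$ is trivial, so let $q$ be the first coordinate in which $s$ and $u$ differ. Build $s_i$ from $u_i$ as follows.

- Keep the coordinates before $q$.
- Lower the $q$-th coordinates until they sum to that of $s$. At least one strictly drops, say that of $u_j$.
- After position $q$, give $s_j$ the coordinates of $s$, and give every other $s_i$ zeros.

Then $\sum_i s_i=s$. We have $s_j\preceq u_j$ because of the strict drop, and $s_i\preceq u_i$ for $i\ne j$ because no coordinate increased. So $(*)$ holds, and the refinement $\bar\alpha$ of §2 is a filter whose terms form a characteristic series.
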